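# A vertex superalgebra for Mathieu moonshine, and a converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a simple, unitary, rational vertex operator superalgebra with a faithful action of M₂₄ that fixes an N=4 superconformal subalgebra of central charge 6. Its supertraces on one irreducible Ramond module are the Mathieu moonshine Jacobi forms, for all 26 conjugacy classes. We also prove a converse. If a finite group has moonshine of optimal growth for the K3 elliptic genus, then its order divides |M₂₄|, with equality only for M₂₄.

## 1. Introduction

Put $e(x)=e^{2\pi ix}$, $q=e(\tau)$ and $y=e(z)$. Mathieu moonshine [EOT] attaches to each $g\in M_{24}$ a weak Jacobi form of weight 0 and index 1,

$$\phi_g=\frac{\theta_1^2}{\eta^3}\big(\chi(g)\,\mu+H_g\big),\qquad H_g=q^{-1/8}\Big(-2+\sum_{n\ge1}\kappa_n(g)q^n\Big).\tag{1}$$

Here $\mu$ is the Appell–Lerch sum and $\chi$ is the permutation character of degree 24. Equivalently,

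$$\phi_g=\tfrac{\chi(g)}{12}\phi_{0,1}+f_g\,\phi_{-2,1},\qquad f_g=\eta^3\big(\tfrac{\chi(g)}{24}H_1-H_g\big).\tag{2}$$

For $g=1$ this is the K3 elliptic genus. We address two questions: whether the $\phi_g$ are trace functions of a vertex operator superalgebra (SVOA), and why the group is $M_{24}$.

### Previous results

Gannon [Ga] proved that every $\kappa_n$ is a character. He left open what he called the strong conjecture: that the $\phi_g$ are the twined elliptic genera of an N=4 SVOA. The known partial results are these.

- Duncan and Mack-Crane [DM] recover many of the $\phi_g$, but only from groups that fix a 4-space in the 24-dimensional representation.
- Beneish [Be] gives vertex algebraic constructions for certain subgroups of $M_{24}$.
- The chiral de Rham cohomology of a K3 surface gives the $\phi_g$ of symplectic automorphisms [So, We].
- Carta, Duncan and He [CDH] obtain an action of all of $M_{24}$, but their traces are different forms, of index 2.
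- Several other cases of umbral moonshine have been realized, for example in [DH, DO, CS].

Krauel, Mason, Tuite and Yamskulna [KMTY] proposed studying the Ramond supertraces of SVOAs that contain the N=4 algebra. Their main example is the lattice

$$L_+=\sqrt3\,\mathbb Z^6+\mathbb Zh,\qquad h=(1,\dots,1)/\sqrt3 .$$

By [MTY], $V_{L_+}$ contains the N=4 algebra of central charge 6, with Cartan current $h$.

On the second question, Cheng and Duncan [CD1] showed that the $H_g$ are Rademacher sums, singular only at the infinite cusp. This is the analogue of the genus zero property. In [CD2] they characterized the element orders of $M_{23}$ in terms of cusp forms. These results characterize functions and levels, but not the group.

### New results

For the first theorem, a Jacobi form may have poles at the cusps. A *Ramond module* is a $\mathbb Z/2$-graded module twisted by the parity involution.

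**Theorem A.** *Let $G$ be a finite group. For $g\in G$ let $\Phi_g=\sum_{n,l\in\mathbb Z}c_g(n,l)q^ny^l$ be a Jacobi form of weight 0 and index 1 on a congruence subgroup. Suppose that each function $g\mapsto c_g(n,l)$ is a virtual character. Then there exist*

- *a positive definite integral lattice $\Lambda\supset L_+$,*
- *a faithful action of $G$ on the SVOA $V_\Lambda$ fixing $V_{L_+}$ pointwise, and*
- *an irreducible Ramond $V_\Lambda$-module $M$ with a compatible action of $G$,*

*such that, with $c=\operatorname{rank}\Lambda$,*

$$\operatorname{str}_M\ g\,y^{h(0)}q^{L(0)-c/24}=\Phi_g\qquad\text{for all }g\in G .$$

**Corollary.** *There is a simple, unitary, rational, $C_2$-cofinite SVOA with a faithful $M_{24}$-action that fixes an N=4 subalgebra of central charge 6. It has an irreducible Ramond module $M$ with supertraces $\phi_g$ for all $g\in M_{24}$. If $\Omega\subset M$ is the space of N=4 highest weight vectors with $h(0)=1$, then*

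$$H_g=-\operatorname{str}_\Omega\ g\,q^{L(0)-c/24-1/8}.$$

For the converse, define a *K3 moonshine* for a finite group $G$ to be a sequence of virtual characters $\chi,\kappa_1,\kappa_2,\dots$ with the following property. For $g$ of order $n$, the function (1) is a weak Jacobi form of weight 0 and index 1 on $\Gamma_0(n)$, with some character $\nu_g$ of finite order.

The moonshine is *optimal* if each $H_g$ is bounded at the cusps other than $\infty$. In terms of (2), this means

$$f_g|_2\gamma=-\chi(g)/12+O(q^{1/8})\qquad\text{for }\gamma\in SL_2(\mathbb Z)\smallsetminus\Gamma_0(n).\tag{3}$$

It has *orbifold multipliers* if there are $k_g\in\mathbb Z/n$ with

$$\phi_g|\gamma=e(k_gcd/n^2)\,\phi_g\quad\text{for }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(n),\qquad k_{g^m}\equiv k_g \pmod{n/m}\ \text{ for } m\mid n .$$

This is the form of multiplier supplied by a class in $H^3(G,U(1))$; see [GPRV]. We call $(n,k_g)$ the *type* of $g$.

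By [Ga] and [CD1], Mathieu moonshine is an optimal K3 moonshine with orbifold multipliers. There $k_g=n/h_g$, where $h_g$ is the length of the shortest cycle of $g$. Its 21 types are $(n,0)$ for $n=1,\dots,8,11,14,15,23$, together with

$$(2,1),\ (3,1),\ (4,1),\ (4,2),\ (6,1),\ (10,5),\ (12,1),\ (12,6),\ (21,7).$$

**Theorem B.** *Let $G$ be a finite group with an optimal K3 moonshine.*

1. *$|G|$ divides $|M_{24}|=2^{10}\cdot3^3\cdot5\cdot7\cdot11\cdot23$. If the orders are equal, then $G\cong M_{24}$.*
2. *Assume orbifold multipliers. For each $g$, either $\phi_g$ is one of the 21 Mathieu moonshine forms, or $g$ has type $(8,6)$, $(9,6)$ or $(16,6)$. If $G=M_{24}$, the moonshine is Mathieu moonshine.*
3. *Assume in addition that each $k_g$ has the form $n/h$, as in [CD1]. Then the three extra types do not occur. If $G$ is also simple, it is isomorphic to a subgroup of $M_{24}$.*

Part 1 assumes nothing about the multipliers, and its hypothesis mentions no code or lattice. Only the last sentence of part 3 uses the classification of finite simple groups.

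### Scope

The Corollary proves the strong conjecture in the setting of [KMTY], where the SVOA contains the N=4 algebra. It uses the integrality part of Gannon's theorem as input. The lattice $\Lambda$ is not canonical, its rank is very large, and we do not make it unimodular. So we do not obtain the holomorphic theory suggested in [GPRV], or one of total central charge 6, and we do not explain the positivity of the $\kappa_n$.

Theorem A also shows that the existence of a unitary rational realization cannot single out $M_{24}$. Theorem B shows that optimal growth does.

## 2. Ramond cosets

Write $Q(x)=(x,x)/2$. A *Ramond coset* is a translate $X$ of a full lattice $\Lambda_X$ in a Euclidean space, such that $Q$ is constant modulo $\mathbb Z$ on $X$. Taking differences shows that $\Lambda_X$ is integral, and that $(2x,\lambda)\equiv(\lambda,\lambda)\pmod 2$ for $x\in X$ and $\lambda\in\Lambda_X$.

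A *sign* on $X$ is a map $\varepsilon:X\to\{\pm1\}$ such that $\varepsilon(x+\lambda)/\varepsilon(x)$ is a character of $\Lambda_X$ independent of $x$. It is a *parity* if this character is $(-1)^{(\lambda,\lambda)}$. For $C\subset X$ put

$$Z(C)=\eta^{-\operatorname{rank}\Lambda_X}\sum_{x\in C}\varepsilon(x)\,q^{Q(x)}y^{(x,h)}.$$

The power of $y$ is omitted when the space has no designated summand $L_+\otimes\mathbb R$. The function $Z$ is multiplicative on orthogonal products.

A *grading* of $X$ is a surjective affine map $\deg$ from $X$ to a finite abelian group. Its fibres are written $X^d$.

We use the following standard facts [Ka, Li]. The lattice SVOA $V_{\Lambda_X}$ is simple, unitary, rational and $C_2$-cofinite. The sum $V_X$ of the Fock spaces with momenta in $X$ is an irreducible Ramond module. A parity on $X$ gives its $\mathbb Z/2$-grading, and then $Z(X)$ is its supercharacter.

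**Lemma 1.** *For each graded signed Ramond coset $X$, there is a Ramond coset $X'$ with a parity, graded by the same group, such that $Z(X'^d)=Z(X^d)$ for all $d$.*

*Proof.* Let $X_1=X\times(\sqrt2\,\mathbb Z)^2$, with sign $\varepsilon_1(x,\sqrt2a,\sqrt2b)=\varepsilon(x)(-1)^{a+b}$. This multiplies $Z$ by $\eta(\tau)^2/\eta(2\tau)^2$. Choose a parity $\pi$ on $X_1$ and put

$$X'=\{(x,m+\tfrac12):x\in X_1,\ m\in\mathbb Z,\ (-1)^m=\varepsilon_1(x)\pi(x)\}.$$

This is a Ramond coset, and $\varepsilon_1(x)=\pi(x)(-1)^m$ is a parity on it. The sum of $q^{(m+1/2)^2/2}$ over either class of $m$ modulo 2 is $\eta(2\tau)^2/\eta(\tau)$. So the last coordinate cancels the earlier factor. ∎

In Sections 2–6, $N\ge8$ is a multiple of 4. For $j\in\mathbb Z$, the set

$$Y_j=\{(Nn-N/2+j)/\sqrt N:n\in\mathbb Z\}$$

is a Ramond coset. Give it the sign $(-1)^n$ and put $t_j=Z(Y_j)$. Then $t_{-j}=t_{j+N}=-t_j$, so $t_0=0$ and $t_{N-j}=t_j$.

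Put $v=\eta(N\tau)/\eta(\tau)$. By Euler's pentagonal theorem, $v=Z\big(\sqrt{3N}(\mathbb Z+\frac16)\big)$ with alternating signs. For $0<j<N$, the triple product formula gives

$$t_j=vE_j,\qquad E_j=q^{\frac{j^2}{2N}-\frac j2+\frac N{12}}\prod_{n\ge0}(1-q^{Nn+j})(1-q^{Nn+N-j}),\qquad \prod_{j=1}^{N-1}E_j=v^{-2}.\tag{4}$$

Let $\zeta=e(1/N)$ and $A_{N-1}=\{x\in\mathbb Z^N:\sum x_j=0\}$. Then

$$\sum_{x\in A_{N-1}}\zeta^{\sum jx_j}q^{Q(x)}=\frac{\eta(\tau)^N}{\eta(N\tau)}.\tag{5}$$

To see this, let $\Theta(\tau;y)=\sum_n(-y)^nq^{n^2/2}$. By the triple product formula, $\prod_{j \bmod N}\Theta(\tau;\zeta^jy)$ is the right side of (5) times $\Theta(N\tau;y^N)$. Now take constant terms in $y$.

## 3. Switches

Products of cosets multiply supercharacters. The following device adds them while keeping a single coset. Its model is the calculation of the Witten index of $V_{L_+}$ in [KMTY, §8], and the related ternary code calculations of [GJ, Pe].

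A *switch* of sign $\epsilon=\pm1$ and value $u$ is a signed Ramond coset $W$, graded by $\mathbb Z/N$, such that

$$Z(W^0)=u,\qquad Z(W^1)=\epsilon u,\qquad Z(W^j)=0\ \text{ otherwise}.$$

Let $X$ be a signed Ramond coset graded by a group $D$ with $ND=0$. Let $S$ be a set with $1\le|S|\le N$. For each $s\in S$ choose $d_s\in D$ and a switch $W_s$ of sign $\epsilon_s$ and value $u$. Define

$$\widetilde X=\Big\{(x,(w_s))\in X\times\prod_sW_s:\ \sum_s\deg w_s=1,\ \ \deg x=\sum_s(\deg w_s)\,d_s\Big\}.\tag{6}$$

This is a nonempty fibre of an affine map to a finite group, so it is a Ramond coset. Only degree vectors with entries 0 and 1 contribute to $Z(\widetilde X)$. Since $|S|\le N$, exactly one entry is 1. Hence

$$Z(\widetilde X)=u^{|S|}\sum_s\epsilon_s\,Z(X^{d_s}).\tag{7}$$

**Proposition 2.** *Switches of value 1 exist for both signs $\epsilon$. For $0<j<N$, there is a Ramond coset with $Z=t_j^{-1}$. All these cosets can be chosen with parities.*

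*Proof.* **Step 1: a switch of some value.** Let $W$ consist of the vectors with coordinates

$$(Nn_{a,i}-N/2+j-a)/\sqrt N\qquad(2\le a\le N-1,\ 1\le i\le2N),$$

where $j$ and the $n_{a,i}$ are integers. The degree $j\bmod N$ and the sign $\epsilon^j(-1)^{\sum n_{a,i}}$ are well defined.

With $b=j-a$, one coordinate contributes

$$\tfrac{N}{2}n(n-1)+bn+\tfrac N8-\tfrac b2+\tfrac{b^2}{2N}$$

to $Q$. The sum over the $2N$ values of $i$ is an integer, so $W$ is a Ramond coset.

We have $Z(W^j)=\epsilon^j\prod_at_{j-a}^{2N}$, which vanishes unless $j\equiv0$ or $1$. The two remaining products agree, because $t_1=t_{N-1}$. So $W$ is a switch of value $u=\prod_{a=2}^{N-1}t_a^{2N}$.

**Step 2: inverting $u$.** Let $\mathcal C$ be the multiplicative monoid of all series $Z(X)$, with $X$ a signed Ramond coset. It contains $v$ and the $t_j$.

There is an additive map $r:\mathbb Z[\zeta]\to\mathbb Z$ with $r(1)=1$ and all $r(\zeta^j)\in\{0,\pm1\}$. For a root of unity of prime power order, take the coefficient of 1 in the power basis. In general, take the tensor product of these maps. Put $S=\{j\in\mathbb Z/N:r(\zeta^j)\neq0\}$.

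For $k\ge1$ let $X=A_{N-1}^k$, with trivial sign. Grade it by adding $\sum jx_j \bmod N$ over the $k$ factors. Applying $r$ to the coefficients of the $k$th power of (5) gives

$$v^{-k}=\sum_{j\in S}r(\zeta^j)Z(X^j).$$

By (7), $u^{|S|}v^{-k}\in\mathcal C$ for every $k\ge1$, and $|S|$ does not depend on $k$.

By (4), $\prod_{j=1}^{N-1} t_j=v^{N-3}$. So some monomial in the $t_j$ times $u^{|S|}$ is a positive power $v^l$. Taking $k=l+1$ gives $v^{-1}\in\mathcal C$. Therefore $t_j^{-1}=v^{3-N}\prod_{i\ne j}t_i$ lies in $\mathcal C$, and so does $u^{-1}$.

Multiply $W$ by a coset with $Z=u^{-1}$, and apply Lemma 1. ∎

## 4. Integral modular functions are theta quotients

Let $\mathcal R$ be the ring of modular functions on congruence subgroups that are holomorphic on the upper half-plane and have expansions in $\mathbb Z((q))$.

Let $\mathcal S$ be the $\mathbb Z$-span of the series $\eta^{-n}\sum_{x\in L+\lambda}q^{Q(x)}$. Here $4\mid n$, $L$ is a full lattice in the standard space $\mathbb Q^n$, and $\lambda\in\mathbb Q^n$. It is a ring.

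By the four squares theorem, $(\sqrt d\,\mathbb Q)^4$ is isometric to $\mathbb Q^4$ for each positive integer $d$. So Euler's theorem expresses $1=\eta^4/\eta^4$ with $n=4$. It follows that any finitely many elements of $\mathcal S$ can be written with one common $n$.

**Proposition 3.** $\mathcal R\subset\mathcal S$.

The use of the Tate normal form below follows Streng [Str], who worked over $\mathbb Q$.

*Proof.* Each $f\in\mathcal R$ is invariant under $\tau\mapsto\tau+1$ and some $\Gamma(N)$, hence under $\Gamma_1(N)$. We show that $f$ lies in $\mathbb Z[E_1^{\pm1},\dots,E_{N-1}^{\pm1}]$, and that this ring lies in $\mathcal S$.

**The moduli ring.** Elliptic curves with an embedding of $\mu_N$ are classified by a smooth affine curve $\operatorname{Spec}A$ over $\mathbb Z$ with geometrically irreducible fibres. Evaluation on the Tate curve gives the $q$-expansion, and $A\otimes\mathbb Q$ consists of the regular functions on $Y_1(N)$ with rational expansion. See [DI, §§8.2, 9.3, 12.3].

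For each prime $p$, the ring $A/pA$ is a one-dimensional domain. Its image in $\mathbb F_p((q))$ contains the transcendental $j$-invariant, so it injects. Hence an element of $A\otimes\mathbb Q$ with integral expansion lies in $A$. In particular $f\in A$.

**Generators.** By passing to dual isogenies, $A$ also classifies pairs $(E,P)$ with $NP=0$ and $P$ of exact order $N$ in every fibre. The expansion becomes evaluation at $(\mathbb C^\times/q^{N\mathbb Z},\,P=q)$. Such a pair has a unique Tate normal form

$$Y^2+(1-C)XY-BY=X^3-BX^2,\qquad P=(0,0).$$

Let $\Delta$ be its discriminant, and $\psi_n$ the value at $P$ of the $n$th division polynomial. Then $A$ is a quotient of

$$\mathbb Z[B,C,\Delta^{-1},\psi_2^{-1},\dots,\psi_{N-1}^{-1}].$$

We have $\psi_2=-B$, $\psi_3=-B^3$ and $\psi_4=B^5C$. So $A$ is generated by $\Delta^{-1}$ and the $\psi_n^{\pm1}$ with $1<n<N$.

On the standard model of $\mathbb C^\times/q^{N\mathbb Z}$, the discriminant is $\eta(N\tau)^{24}$. On that model, the classical formula $\psi_n=\pm\sigma(nz)/\sigma(z)^{n^2}$ reads

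$$\psi_n=\pm\,\eta(N\tau)^{2(n^2-1)}E_n/E_1^{n^2}.$$

A change of model scales $\psi_n$ with weight $n^2-1$ and $\Delta$ with weight 12. So in Tate normal form there is a $\beta$ with

$$\psi_n=\pm\beta^{n^2-1}E_n/E_1^{n^2},\qquad \Delta=\beta^{12}.$$

The relation $\psi_3=\psi_2^3$ forces $\beta=\pm E_1^3E_3/E_2^3$. Thus all the generators of $A$ are, up to sign, Laurent monomials in the $E_j$.

**Theta series.** The numerator of $t_j$ is a theta series in $\sqrt N\,\mathbb Q$. By (5) and the map $r$, the series $\eta^N/\eta(N\tau)$ is an integer combination of theta series in $A_{N-1}\otimes\mathbb Q$. The sum of these two spaces is $\mathbb Q^N$, so $E_j=t_jv^{-1}\in\mathcal S$.

Also $v^4\in\mathcal S$, by the four squares theorem. So (4) gives $E_j^{-1}=v^4E_j\prod_{i\ne j}E_i^2\in\mathcal S$. ∎

Put $w=\eta(3\tau)^4/\eta(\tau)^4$. Identity (5) also holds with 3 in place of $N$, and $A_2^4\otimes\mathbb Q\cong\mathbb Q^8$. Therefore $w^{-1}\in\mathcal S$.

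## 5. Integral Jacobi forms from one coset

Let $\mathcal J$ be the $\mathcal R$-module of Jacobi forms of weight 0 and index 1 on congruence subgroups, with expansions in $\mathbb Z[y^{\pm1}]((q))$.

**Proposition 4.** *There are three Ramond cosets of $L_+$, with parities, whose supercharacters satisfy $\mathcal J\subset\mathcal ST_1+\mathcal ST_2+\mathcal ST_3$.*

*Proof.* Put

$$\vartheta=\sum_n(-1)^nq^{(n+1/2)^2/2}y^{n+1/2},\qquad \xi=\vartheta^2/\eta(3\tau)^2\in\mathcal J .$$

Suppose $F\in\mathcal J$ vanishes at $z=0$. Index 1 forms are even in $z$, so $F/\xi$ is an elliptic function without poles and depends only on $\tau$. The coefficient of $y$ in $\xi$ lies in $1+q\mathbb Z[[q]]$. Hence

$$F\in\mathcal J,\ \ F(\tau,0)=0\ \Longrightarrow\ F\in\mathcal R\xi.\tag{8}$$

For odd $a$ let

$$x_a=\sum_n(-1)^nq^{3(n+a/6)^2/2}y^{n+a/6}.$$

Then $x_{a+6}=-x_a$. At $z=0$ we have $x_{\pm1}=\eta$ and $x_3=0$. The triple product formula gives

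$$\Pi:=x_1x_{-1}x_3=\vartheta\,\eta(3\tau)^3/\eta(\tau).$$

If $a_1,\dots,a_6$ are odd and $6\mid\sum a_i$, then $L_++\frac{\sqrt3}{6}(a_1,\dots,a_6)$ is a Ramond coset. Its supercharacter is $\pm\eta^{-6}\sum_{m=0}^2\prod_ix_{a_i+2m}$. The vectors

$$(1,1,1,-1,-1,-1),\qquad(1,-1,3,3,3,3),\qquad(1,1,-1,-1,3,3)$$

give

$$\eta^6T_1=x_1^3x_{-1}^3+x_3^3(x_1^3-x_{-1}^3),\qquad \eta^6T_2=\Pi\,(x_1^3-x_{-1}^3-x_3^3),\qquad\eta^6T_3=3\Pi^2 .$$

Thus $T_1\in\mathcal J$, $T_1(\tau,0)=1$ and $T_3=3w^2\xi$.

Modulo 3 we have $x_a^3\equiv x_a(3\tau,3z)$. Splitting the sum for $\vartheta$ into classes modulo 3 then gives $x_1^3-x_{-1}^3-x_3^3\equiv\vartheta$. Since $\eta(3\tau)\equiv\eta^3$, we get $T_2\equiv w\xi\pmod 3$.

The form $w^{-1}T_2$ lies in $\mathcal J$ and vanishes at $z=0$. By (8) it equals $(1+3f)\xi$ for some $f\in\mathcal R$. So

$$\xi=w^{-1}T_2-fw^{-2}T_3 .$$

For any $F\in\mathcal J$, (8) gives $F-F(\tau,0)T_1\in\mathcal R\xi$. Proposition 3 finishes the proof. ∎

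**Proposition 5.** *Let $F_1,\dots,F_m\in\mathcal J$. There is a Ramond coset $X$ with a parity, with $\Lambda_X\supset L_+$, and with an $L_+$-invariant grading, such that each $F_i$ is an integer combination of the $Z(X^d)$.*

*Proof.* We may add $T_1$ to the list, so that some $F_i\neq0$. By Proposition 4, the $F_i$ are integer combinations of finitely many series $Z(L+\lambda_j)$. Here $L=L_+\oplus L'$ with $L'\subset\mathbb Q^n$, and $\lambda_j\in L\otimes\mathbb Q$.

Shrink $L'$ so that it is even and every $L+\lambda_j$ is a Ramond coset. Their signs are then parities. The exponents of $q$ in each $Z(L+\lambda_j)$ lie in one class modulo $\mathbb Z$. The terms with nonintegral exponents cancel, so we discard them. Now all the $Q(\lambda_j)$ are congruent modulo $\mathbb Z$.

We next make every $|\lambda_i-\lambda_j|^2$ even by adding coordinates. Choose $N$ with $N|\lambda_i-\lambda_j|^2\in8\mathbb Z$ for all $i,j$. Put $a=(1-N/2)/\sqrt N$, so that $(2a)^2\equiv4/N\pmod 2$.

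Given a set $I$ of indices, multiply the $j$th coset by $Y_1$ if $j\in I$, and by $-Y_1$ otherwise. This replaces $L$ by $L\oplus\sqrt N\mathbb Z$ and $\lambda_j$ by $(\lambda_j,\pm a)$. It multiplies every $Z(L+\lambda_j)$ by $t_1$. Modulo 2, it adds $4/N$ to the squared distance of each pair separated by $I$.

Do this once for $I=\{i\}$, once for $I=\{j\}$, and $N-1$ times for $I=\{i,j\}$. Modulo 2, this adds $8/N$ to $|\lambda_i-\lambda_j|^2$ and changes no other squared distance. By repetition we make all squared distances even. Say $k$ coordinates have been added.

For integers $n_j$ with $\sum n_j=1$, and $l\in L$, we have

$$Q\Big(l+\sum n_j\lambda_j\Big)=\sum n_jQ(l+\lambda_j)-\tfrac12\sum_{i<j}n_in_j|\lambda_i-\lambda_j|^2 .$$

So these vectors form a Ramond coset $X_0$. Give it a parity, and grade it by the cosets of $L_+\oplus L'\oplus(2\sqrt N\mathbb Z)^k$. On each graded piece inside some $L+\lambda_j$, the old sign agrees with the parity up to a constant.

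Hence each $t_1^kF_i$ is an integer combination of the $Z(X_0^d)$. Finally, multiply $X_0$ by a coset with a parity and $Z=t_1^{-k}$, given by Proposition 2. ∎

## 6. Proof of Theorem A and the Corollary

Write $\Phi_g=\sum_\rho\rho(g)F_\rho$, summed over the irreducible characters of $G$. By orthogonality and the hypothesis, each $F_\rho$ lies in $\mathcal J$. Proposition 5 gives a coset $X$ graded by a group $D$, and virtual characters $c_d$, with

$$\Phi_g=\sum_{d\in D}c_d(g)\,Z(X^d).$$

By Brauer's induction theorem, each $c_d$ is a difference of characters of monomial representations. So there are

- a finite $G$-set $S$,
- $G$-invariant functions $s\mapsto d_s\in D$ and $s\mapsto\epsilon_s\in\{\pm1\}$, and
- a monomial representation $ge_s=\omega(g,s)e_{gs}$ with $\omega(g,s)^{|G|}=1$,

such that

$$\Phi_g=\sum_{s:\,gs=s}\epsilon_s\,\omega(g,s)\,Z(X^{d_s}).\tag{9}$$

By adding two free orbits that cancel, we may assume that $G$ acts faithfully on $S$.

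Choose $N\ge|S|$ divisible by $|G||D|$. Fix switches $W_\pm$ of value 1, with parities, and put $W_s=W_{\epsilon_s}$. Form $\widetilde X$ as in (6), and set

$$\Lambda=\Lambda_{\widetilde X},\qquad M=V_{\widetilde X}.$$

Then $M$ is an irreducible Ramond $V_\Lambda$-module. The grading of $X$ is $L_+$-invariant, so $L_+\subset\Lambda$.

**The action.** An $N$th root of unity $\omega$ acts on $V_{\Lambda_{W_s}}$ and on $V_{W_s}$, by $\omega^j$ in degree $j$. Consider the super tensor products

$$V_{\Lambda_X}\otimes\bigotimes_sV_{\Lambda_{W_s}}\qquad\text{and}\qquad V_X\otimes\bigotimes_sV_{W_s}.$$

Let $g$ apply $\omega(g,s)$ to the factor $s$ and then permute the factors, with the Koszul sign rule. This defines compatible actions of $G$ on the algebra and on the module.

The conditions in (6) are $G$-invariant, so $V_\Lambda$ and $M$ are preserved. The first tensor factor, which contains $V_{L_+}$, is fixed pointwise. The action on $V_\Lambda$ is faithful, since $V_\Lambda$ contains the Heisenberg fields of every factor.

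**The trace.** Decompose $M$ according to the degree vector $(j_s)$. Only vectors constant on the cycles of $g$ contribute to the supertrace.

A cycle of length $l$ through $s$, of degree $j$, contributes the factor $\omega^jZ(W_s^j)(l\tau)$. Here $\omega$ is the product of the scalars $\omega(g,\cdot)$ around the cycle. This factor is 1 for $j=0$, is $\epsilon_s\omega$ for $j=1$, and is 0 otherwise.

Since $\sum j_s\equiv1\pmod N$ and $|S|\le N$, exactly one $j_s$ equals 1. That $s$ is fixed by $g$, and the first tensor factor then contributes $Z(X^{d_s})$. So the supertrace is the right side of (9). This proves Theorem A. ∎

*Proof of the Corollary.* The $\phi_g$ are Jacobi forms on $\Gamma_0(nh_g)$. Their coefficients are virtual characters, by (1) and [Ga, Theorem A]. So Theorem A applies, and it remains to identify $H_g$.

In the formulas for the supercurrents in [KMTY, §8.1], take all $c_\alpha=1/\sqrt3$. The N=4 algebra is then closed under adjoints. Hence $M$ is a direct sum of its irreducible unitary Ramond modules.

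By [ET], these have the following supercharacters, when the highest weight vector is even:

- $\mu\theta_1^2/\eta^3$ for the massless module with $h(0)=0$;
- $-(q^{-1/8}-2\mu)\theta_1^2/\eta^3$ for the massless module with $h(0)=1$;
- $-q^{s-1/8}\theta_1^2/\eta^3$ for the massive module of weight $\frac14+s$, which has $h(0)=1$.

Therefore, for some series $A_g(\tau)$,

$$\phi_g=\frac{\theta_1^2}{\eta^3}\Big(A_g\,\mu-\operatorname{str}_\Omega g\,q^{L(0)-c/24-1/8}\Big).$$

Setting $z=0$ gives $A_g=\chi(g)$. Now compare with (1). ∎

## 7. Proof of Theorem B

Let $\iota(n)=n\prod_{p\mid n}(1+1/p)$ be the index of $\Gamma_0(n)$ in $SL_2(\mathbb Z)$.

**Lemma 6.** *Let $g$ have order $n$. If $\nu_g$ is nontrivial, then $\chi(g)=0$. If $\nu_g$ is trivial, then $\chi(g)=24/\iota(n)$.*

*Proof.* The function $\phi_g(\tau,0)$ is the constant $\chi(g)$. A nonzero constant has trivial character, which proves the first claim.

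If $\nu_g$ is trivial, sum $f_g|_2\gamma$ over $\Gamma_0(n)\backslash SL_2(\mathbb Z)$. The result is a holomorphic form of weight 2 and level 1, so it is zero. By (2) and (3), its constant term is $2-\iota(n)\chi(g)/12$. ∎

So $\chi$ is rational valued, hence integer valued. As for any integer valued virtual character,

$$\chi(g)\equiv\chi(g^p)\pmod p\quad(p\text{ prime}),\qquad\chi(g^2)\equiv\chi(g^4)\pmod 4.\tag{10}$$

Indeed, on a cyclic group such a character is an integer combination of permutation characters, and for those (10) is clear.

### 7.1 Part 1

We use a product argument going back to Blichfeldt. Mukai [Mu] met the values $24/\iota(n)$ for symplectic automorphisms of K3 surfaces, and related them to $M_{23}$.

Let $g\ne1$ be a $p$-element. By (10), $\chi(g)\equiv24\pmod p$. If $p\ge5$, this forces $\chi(g)\ne0$, so $\nu_g$ is trivial and $\iota(n)\mid24$. Thus $g$ has order 5, 7, 11 or 23. Lemma 6 and the congruence leave the following sets $T_p$ of possible values of $\chi(g)$.

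| $p$ | 2 | 3 | 5 | 7 | 11 | 23 |
|---|---|---|---|---|---|---|
| $T_p$ | 8, 4, 2, 0 | 6, 0 | 4 | 3 | 2 | 1 |
| $p$-part of $\prod_{t\in T_p}(24-t)$ | $2^{10}$ | $3^3$ | 5 | 7 | 11 | 23 |

On a Sylow $p$-subgroup $P$, the virtual character $\prod_{t\in T_p}(\chi-t)$ vanishes away from the identity. So $|P|$ divides its degree. This proves that $|G|$ divides $|M_{24}|$.

Now suppose that the orders are equal, and let $P$ be a Sylow 23-subgroup. An element $g$ of order $23p$, with $p\ne23$ prime, would have $\chi(g)=0$ and $\chi(g^p)=1$. This contradicts (10), so $C_G(P)=P$.

Thus $|N_G(P):P|$ divides 22. By Sylow's theorem it is congruent to $|G|/23\equiv11\pmod{23}$, so it equals 11.

Let $K$ be a minimal normal subgroup of $G$. Suppose $23\nmid|K|$. Then $P$ normalizes a nontrivial Sylow subgroup of $K$ and acts freely on its nonidentity elements. The order of that subgroup is therefore $1$ modulo 23. No prime power greater than 1 dividing $|G|$ has this property.

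So $P\subset K$. Since $23^2\nmid|K|$, the group $K$ is simple. Also $K\neq P$, since $N_G(P)\ne G$. Burnside's normal complement theorem gives $N_K(P)\ne P$, so $N_K(P)=N_G(P)$. By the Frattini argument, $G=K$.

Finally, $M_{24}$ is the only simple group of its order, by Stanton's theorem [Sta]. ∎

### 7.2 The possible types

Assume orbifold multipliers. A type $(n,k)$ that occurs satisfies four conditions.

**(a)** For each $m\mid n$, the type $(m,k\bmod m)$ occurs.

**(b)** $k(d^2-1)\equiv0\pmod n$ for every $d$ prime to $n$. This follows from $\nu_g(\gamma)\nu_g(\gamma^{-1})=1$ for $\gamma$ with bottom row $(n,d)$.

**(c)** If $k\ne0$, then $\chi(g)=0$. So $p\mid\chi(g^p)$ for every prime $p$.

**(d)** Let $k\ne0$, and let $a/c$ be a cusp other than $\infty$, of width $\ell=n/\gcd(c^2,n)$. Its stabilizer contains the conjugate of $\tau\mapsto\tau+\ell$, with bottom row $(-c^2\ell,\,1+ac\ell)$. Together with (3), this shows that the order $\rho$ of $f_g$ in the local parameter satisfies

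$$\rho\ge \ell/8,\qquad\rho\equiv-kc^2\ell(1+ac\ell)/n^2\pmod 1.\tag{11}$$

By the valence formula, these orders sum to at most $\iota(n)/6$.

The table gives the least orders allowed by (11).

| type | cusps | least orders | $\iota(n)/6$ |
|---|---|---|---|
| (3,2) | 0 | 4/3 | 2/3 |
| (4,3) | 0 | 5/4 | 1 |
| (6,3) | 0, 1/2, 1/3 | 3/2, 1, 1/2 | 2 |
| (8,1) | 0, 1/2, 1/4 | 15/8, 3/8, 3/4 | 2 |
| (8,2) | 0, 1/2, 1/4 | 7/4, 3/4, 1/2 | 2 |
| (8,4) | 0, 1/2, 1/4 | 3/2, 1/2, 1 | 2 |
| (8,5) | 0, 1/2, 1/4 | 11/8, 7/8, 3/4 | 2 |
| (9,3) | 0, 1/3, 2/3 | 5/3, 2/3, 2/3 | 2 |
| (16,8) | 0, 1/2, 1/4, 3/4, 1/8 | 5/2, 1/2, 1/2, 1/2, 1 | 4 |
| (16,14) | 0, 1/2, 1/4, 3/4, 1/8 | 17/8, 9/8, 5/8, 5/8, 1/2 | 4 |
| (20,5) | 0, 1/2, 1/4, 1/5, 1/10 | 11/4, 5/4, 1, 3/4, 1/4 | 6 |
| (22,11) | 0, 1/2, 1/11 | 7/2, 2, 1/2 | 6 |

All rows but the last two violate (d). In the last two, equality holds, so $f_g$ has exactly these orders and no other zeros. Write $\eta_m=\eta(m\tau)$. The products

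$$2\,\eta_1^{7/3}\eta_2^{2}\eta_4^{-1/3}\eta_5^{1/3}\eta_{20}^{-1/3},\qquad 2\,\eta_1^{18/5}\eta_2^{2/5}\eta_{11}^{2/5}\eta_{22}^{-2/5}$$

have, respectively, the same weight, orders and constant term as $f_g$. A power of the ratio is a modular function without zeros or poles, so $f_g$ equals the product.

The coefficient of $q$ in $f_g$ is then $-14/3$ or $-36/5$. But $f_g=-\eta^3H_g$ has algebraic integer coefficients. So no type in the table occurs.

We now list the types that remain.

*The case $k=0$.* The condition $\iota(n)\mid24$ gives $n\in\{1,\dots,9,11,12,14,15,16,23\}$. The congruences (10) remove 9, 12 and 16. From now on let $k\ne0$.

*Prime powers.* By §7.1, $n$ is a power of 2 or 3. Conditions (a) and (b) and the table leave

$$(2,1),\ (4,1),\ (4,2),\ (8,6),\ (16,6),\ (3,1),\ (9,6).$$

In particular, (a) and (b) are incompatible for $n=27$ and $n=32$.

*Products of two distinct primes.* By (a), the candidates are $(6,1)$, $(6,3)$, $(6,4)$, $(10,5)$, $(14,7)$, $(22,11)$, $(46,23)$, $(15,10)$, $(21,7)$, $(33,22)$ and $(69,46)$. Condition (c) and the table leave $(6,1)$, $(10,5)$ and $(21,7)$.

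*Other products of three primes.* By (a), the candidates are $(12,1)$, $(12,6)$, $(18,6)$, $(20,5)$, $(28,14)$ and $(45,15)$. Condition (c) and the table leave the first two.

*Other products of four primes.* By (a), the only candidate is $(24,6)$. It has $\chi(g^2)=0$ and $\chi(g^4)=2$, against (10).

By (a), no further orders occur. So every type is a Mathieu type or one of the three stated exceptions.

### 7.3 Parts 2 and 3

Let $g$ have a Mathieu type, and let $f$ be the weight 2 form of that type in Mathieu moonshine. By Lemma 6, the two values of $\chi$ agree.

Suppose $\delta=f_g-f$ is nonzero. It vanishes at $\infty$ and satisfies (11) at the other cusps, even when $k=0$. The valence formula gives $1+(\iota(n)-1)/8\le\iota(n)/6$. So $\iota(n)\ge21$, which leaves $n=12,14,15,21,23$.

- For $n=12,14,15$, the inequality has slack $1/8$. At the cusp $1/4$, $1/7$ or $1/5$ respectively, (11) forces $\rho-\ell/8>1/8$. This is a contradiction.
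- For $n=21$, the orders at $\infty,0,1/3,1/7$ are at least $1,8/3,1,2/3$. These sum to $\iota(21)/6$, so they account for all zeros of $\delta$. Then $f/\delta$ has a single simple pole on $X_0(21)$.
- For $n=23$, the orders at $\infty$ and $0$ must be exactly 1 and 3. Then $\delta/(\eta_1^2\eta_{23}^2)$ has a single simple pole on $X_0(23)$.

The last two cases are impossible, because both curves have positive genus. So $f_g=f$.

Now let $G=M_{24}$. Each of the orders 14, 10, 15 and 21 has only one possible type. Taking powers determines the types of the classes 2A, 2B, 3A and 3B. These determine the types of 6A and 6B, then of 12A and 12B, then of 4A and 4C. All agree with Mathieu moonshine.

The only remaining alternative is that 8A has type $(8,6)$ and its square 4B has type $(4,2)$. Then the permutation character minus $\chi$ would be 4 on 4B, 2 on 8A, and 0 elsewhere. The two centralizers have orders 128 and 16. So the inner product with the trivial character would be $4/128+2/16$, which is not an integer. This proves part 2.

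For part 3, note that 6 does not divide 8, 9 or 16. So the extra types do not have the form $(n,n/h)$.

If $G$ has prime order, it embeds in $M_{24}$ by part 1. By the classification [At], the nonabelian simple groups of order dividing $|M_{24}|$ are $L_2(8)$, $U_3(3)$ and

$$A_5,\ A_6,\ A_7,\ A_8,\ L_2(7),\ L_2(11),\ L_2(23),\ L_3(4),\ M_{11},\ M_{12},\ M_{22},\ M_{23},\ M_{24}.$$

The displayed groups all embed in $M_{24}$. The group $L_2(8)$ is excluded because it has elements of order 9.

In $U_3(3)$, some element of order 4 is both the square of an element of order 8 and the cube of an element of order 12. The first fact gives it type $(4,0)$, and the second gives it type $(4,1)$ or $(4,2)$. So $U_3(3)$ is excluded too. ∎
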